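\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mh}{\mathrm{MHM}}
\newcommand{\co}{\mathrm{Coh}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\AC}{{\mathcal A}}
\newcommand{\DC}{{\mathcal D}}
\newcommand{\EC}{{\mathcal E}}
\newcommand{\FC}{{\mathcal F}}
\newcommand{\GC}{{\mathcal G}}
\newcommand{\HC}{{\mathcal H}}
\newcommand{\KC}{{\mathcal K}}
\newcommand{\MC}{{\mathcal M}}
\newcommand{\NC}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Symmetric products and Hilbert polynomials]{Hirzebruch classes of symmetric products\\ via Hilbert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


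\begin{abstract}
We give a short proof of the generating series formula of Cappell, Maxim, Sch\"urmann, Shaneson and Yokura for the Hirzebruch classes of the symmetric powers of a complex of mixed Hodge modules on a singular quasi-projective variety. We reduce the formula to the case of the structure sheaf of a Galois cover of projective space, where it can be read off from a Hilbert polynomial. The proof uses the formal properties of the ordinary Todd class transformation. It needs no Lefschetz--Riemann--Roch theorem and no calculation with normal bundles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a complex quasi-projective variety, possibly singular or reducible. The symmetric group $\Sigma_n$ permutes the factors of $X^n$, and the quotient
$$\pi_n:X^n\longrightarrow X^{(n)}:=X^n/\Sigma_n$$
is the {\it $n$-th symmetric product} of $X$. Many invariants of these spaces are complicated for a single $n$, but have a simple {\it generating series}.

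The model result is Macdonald's formula for Betti numbers and Euler characteristics \cite{Mac}. Formulae for characteristic classes were found by Hirzebruch and Zagier \cite{Za} for $L$-classes, by Moonen \cite{M} for Todd classes, and by Ohmoto \cite{Oh} for Chern classes. Cappell, Maxim, Sch\"urmann, Shaneson and Yokura \cite{CMSSY} treated the Hirzebruch classes of \cite{BSY}, with coefficients in any complex of mixed Hodge modules. Their proof rests on the singular Lefschetz--Riemann--Roch theorem \cite{BFQ,M}, on its Hodge-theoretic extension \cite{CMSS}, and on Moonen's calculation of the fixed point contribution of a cyclic permutation. So does the equivariant refinement of Maxim--Sch\"urmann \cite{MS2}. The recent $L$-class formulae of Semikina--Zagier \cite{SZ} for manifolds and of Aligholi \cite{Al} for Witt spaces also come from fixed point formulae.

The purpose of this note is to prove the main theorem of \cite{CMSSY}, in its full generality, without a fixed point formula.

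\bigskip

\noindent\emph{Convention.} Varieties are complex and quasi-projective. We write $H_*(X)$ for the even-degree Borel--Moore homology with coefficients in $\Q[y^{\pm1}]$. An identity in this group may be checked after extending scalars from $\Q$ to $\C$. We use freely that external products, finite direct images and invariants under a finite group are exact operations on coherent sheaves.

\subsection{Hirzebruch classes of mixed Hodge modules}

The generating series belong to the following ring.

\begin{defn}
The Pontrjagin ring of $X$ is the commutative $\Q$-algebra
$$PH_*(X):=\prod_{n\ge0}H_*(X^{(n)})\cdot t^n,$$
with product $u\odot v:=\mu_*(u\boxtimes v)$, where $\mu:X^{(a)}\times X^{(b)}\to X^{(a+b)}$ is the natural finite map.
\end{defn}

Let $d^r:X\to X^{(r)}$ send $x$ to $\pi_r(x,\dots,x)$. Let $\Psi_r$ be the {\it homological Adams operation}, which multiplies classes of degree $2k$ by $r^{-k}$ and replaces $y$ by $y^r$. It commutes with proper push-forward and with restriction to open subsets.

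For $\MC\in D^b\mh(X)$, Saito's graded de Rham complexes give coherent sheaves
$$\GC^{i,p}(\MC):=\HC^i\big(\gr^F_{-p}DR(\MC)\big)$$
on $X$, almost all zero. The un-normalized {\it Hirzebruch class} of $\MC$ is defined by
\begin{equation}\label{defT}
T_{(-y)*}(\MC):=\sum_{i,p}(-1)^i\,td_*\big(\GC^{i,p}(\MC)\big)\cdot y^p,
\end{equation}
with $td_*$ the Todd class transformation of Baum--Fulton--MacPherson; see \cite{BSY,Sch}. The {\it symmetric powers} of $\MC$ are
$$\MC^{(n)}:=(\pi_{n*}\MC^{\boxtimes n})^{\Sigma_n}\in D^b\mh(X^{(n)}),$$
for the $\Sigma_n$-action constructed in \cite{MSS}. We shall prove the following result, which is \cite[Thm.~1.5]{CMSSY}.

\begin{theorem}\label{main}
For every complex quasi-projective variety $X$ and every $\MC\in D^b\mh(X)$, one has in $PH_*(X)$:
\begin{equation}\label{eqmain}
\sum_{n\ge0}T_{(-y)*}(\MC^{(n)})\cdot t^n=\exp\left(\sum_{r\ge1}\Psi_r\Big(d^r_*T_{(-y)*}(\MC)\Big)\cdot\frac{t^r}{r}\right).
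\end{equation}
\end{theorem}

Its specializations to motivic and intersection Hirzebruch classes, and to Chern and $L$-classes, are described in \cite[Sect.~1]{CMSSY}.

\subsection{Todd classes of graded complexes}

Theorem \ref{main} will follow from a statement about coherent sheaves. By a {\it graded complex} on $X$ we mean a finite direct sum $\FC=\bigoplus_{i,p\in\Z}\FC^{i,p}$ of coherent sheaves, with an $\OO_X$-linear differential of bidegree $(1,0)$. A coherent sheaf is regarded as a graded complex in bidegree $(0,0)$. We put
$$td_*(\FC):=\sum_{i,p}(-1)^i\,td_*(\FC^{i,p})\cdot y^p,\qquad \FC^{(n)}:=(\pi_{n*}\FC^{\boxtimes n})^{\Sigma_n},$$
where $\Sigma_n$ permutes the factors with the Koszul signs determined by the degree $i$.

\begin{theorem}\label{todd}
For every graded complex $\FC$ on $X$, one has in $PH_*(X)$:
\begin{equation}\label{eqtodd}
\sum_{n\ge0}td_*(\FC^{(n)})\cdot t^n=\exp\left(\sum_{r\ge1}\Psi_r\Big(d^r_*td_*(\FC)\Big)\cdot\frac{t^r}{r}\right).
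\end{equation}
\end{theorem}

This is a graded form of \cite[Thm.~1.7(b)]{CMSSY}. For $X$ projective and $\FC=\OO_X$ it is Moonen's formula, which is therefore reproved here.

The idea is as follows. The logarithms of both sides of (\ref{eqtodd}) are additive in $\FC$ and commute with finite direct images. By Noether normalization, this leaves the case $\FC=\OO_V$, where $V$ is projective and $V/G\simeq\PP^k$ for a finite group $G$. In that case a Koszul complex shows that each coefficient of the logarithm of the left-hand side comes from a homology class on $V$, which can be taken $G$-invariant. Such a class is determined by its degrees against the powers of the hyperplane class, and these degrees are given by the Hilbert polynomial of $V$.

Theorem \ref{todd} is proved in \S\ref{s2} and \S\ref{s3}, and Theorem \ref{main} is deduced in \S\ref{s4}. The use of Galois covers is borrowed from the uniqueness argument of \cite[Ch.~III]{BFM}. The sources of the other ingredients are given in \S\ref{s5}.

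\section{Generating series for Todd classes}\label{s2}

In this section we reduce Theorem \ref{todd} to a single identity, Lemma \ref{key}. We need only the following properties of the homomorphisms
$$td_*:K_0(\co(X))\to H^{BM}_{ev}(X;\Q),$$
for which see \cite{BFM}, or \cite[Thm.~18.3, Ex.~18.3.1 and \S19.1]{F}. They commute with proper push-forward, with restriction to open subsets, and with external products. For a line bundle $L$ one has $td_*(\FC\otimes L)=e^{c_1(L)}\cap td_*(\FC)$. On a point $td_*$ is the dimension, so $\int_X td_*(\FC)=\chi(X,\FC)$ for projective $X$.

\subsection{Reduction to Galois covers of projective space}

Denote the left-hand side of (\ref{eqtodd}) by $Z(\FC)$. Its constant term is $1$, and we have to show the vanishing of
$$E(\FC):=\log Z(\FC)-\sum_{r\ge1}\Psi_r\big(d^r_*td_*(\FC)\big)\cdot\frac{t^r}{r}.$$

\begin{lemma}[Additivity]\label{add}
$E$ is additive on short exact sequences of graded complexes, and
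\begin{equation}\label{terms}
E(\FC)=\sum_{i,p}(-1)^i\,E(\FC^{i,p})\big|_{t\mapsto y^pt},
\end{equation}
where each sheaf $\FC^{i,p}$ on the right is placed in bidegree $(0,0)$.
\end{lemma}

\begin{proof}
An exact sequence $0\to\FC'\to\FC\to\FC''\to0$ gives $\FC^{\boxtimes n}$ a $\Sigma_n$-stable filtration with associated graded complex $(\FC'\oplus\FC'')^{\boxtimes n}$. The direct image of this complex on $X^{(n)}$ is
$$\bigoplus_{a+b=n}\mathrm{Ind}_{\Sigma_a\times\Sigma_b}^{\Sigma_n}\,\pi_{n*}\big(\FC'^{\,\boxtimes a}\boxtimes\FC''^{\,\boxtimes b}\big).$$
Taking invariants, we obtain a filtration of $\FC^{(n)}$ with quotients $\mu_*(\FC'^{(a)}\boxtimes\FC''^{(b)})$. Hence $Z(\FC)=Z(\FC')\odot Z(\FC'')$, and $E$ is additive.

If $\FC$ is acyclic, so is $\FC^{(n)}$ for $n\ge1$, and thus $E(\FC)=0$. Applied to the cone of an identity map, this gives $E(\FC[1])=-E(\FC)$ for every $\FC$. Raising the degree $p$ by one replaces $t$ by $yt$ in both terms of $E(\FC)$. Now (\ref{terms}) follows by splitting $\FC$ according to $p$ and filtering it by the subcomplexes $\FC^{\ge i,p}$.
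\end{proof}

\begin{lemma}[Functoriality]\label{fun}
For coherent sheaves, $E$ commutes with finite direct images and with restriction to open subsets.
\end{lemma}

\begin{proof}
A finite map $f:V\to X$ induces finite maps $f^{(n)}:V^{(n)}\to X^{(n)}$ compatible with $\pi_n$, $d^n$ and $\mu$. Therefore $(f_*\FC)^{(n)}=f^{(n)}_*\FC^{(n)}$, and the maps $f^{(n)}_*$ form a ring homomorphism $PH_*(V)\to PH_*(X)$ which takes $E(\FC)$ to $E(f_*\FC)$.

If $U\subset X$ is open, so is $U^{(n)}\subset X^{(n)}$. Its preimages under $\pi_n$, $d^n$ and $\mu$ are $U^n$, $U$ and $U^{(a)}\times U^{(b)}$. So restriction is a ring homomorphism which takes $E(\FC)$ to $E(\FC|_U)$.
\end{proof}

Call a projective variety $V$ a {\it Galois cover} if a finite group $G$ acts on it with $V/G\simeq\PP^k$ for some $k$. The cover may be ramified and $V$ may be singular.

\begin{lemma}[Generators]\label{gen}
If $X$ is projective, then $K_0(\co(X))\otimes\Q$ is spanned by the classes $[f_*\OO_V]$, with $V$ a Galois cover and $f:V\to X$ finite.
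\end{lemma}

\begin{proof}
The group is spanned by the classes $[\OO_Y]$ of irreducible closed subvarieties, and we argue by induction on $k=\dim Y$. Choose a finite surjection $Y\to\PP^k$. Let $V$ be the normalization of $\PP^k$ in a Galois closure of $\C(Y)/\C(\PP^k)$, and let $G$ be the Galois group. Then $V/G=\PP^k$, since $\PP^k$ is normal. As $V$ is also the normalization of $Y$ in that field, there is a finite surjection $f:V\to Y$. The difference $[f_*\OO_V]-\deg(f)[\OO_Y]$ is a combination of classes $[\OO_{Y'}]$ with $\dim Y'<k$.
\end{proof}

\subsection{Symmetric powers of a structure sheaf}

Let $\EC$ be a coherent sheaf on a variety $Y$, and let $g$ be an $\OO_Y$-linear automorphism of $\EC$ of finite order. Then $\EC$ is the direct sum of its eigensheaves $\EC_\zeta=\ker(g-\zeta)$, and we set
$$\tau(\EC,g):=\sum_\zeta\zeta\cdot td_*(\EC_\zeta)\in H^{BM}_{ev}(Y;\C).$$
This is a linear combination of ordinary Todd classes. It is therefore additive on $g$-equivariant exact sequences, and it commutes with finite direct images and external products. For the same reason,
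\begin{align}
\tau(\EC\otimes L,\ \zeta g\otimes1)&=\zeta\,e^{c_1(L)}\cap\tau(\EC,g),\label{twist}\\
\int_Y\tau(\EC,g)&=\sum_i(-1)^i\,\mathrm{trace}\big(g\,|\,H^i(Y,\EC)\big),\label{degree}
\end{align}
for a line bundle $L$ and a root of unity $\zeta$ in (\ref{twist}), and for projective $Y$ in (\ref{degree}).

For a variety $V$, the group $\Sigma_n$ acts linearly on the sheaf $\AC_n:=\pi_{n*}\OO_{V^n}$ on $V^{(n)}$. Let $\sigma_n$ be an $n$-cycle, and put
$$P_n:=\tau(\AC_n,\sigma_n)\in H^{BM}_{ev}(V^{(n)};\C).$$

\begin{lemma}[Cycle decomposition]\label{cyc}
$Z(\OO_V)=\exp\big(\sum_{r\ge1}P_r\cdot t^r/r\big)$.
\end{lemma}

\begin{proof}
Decompose $\AC_n=\bigoplus_\rho\rho\otimes\EC^\rho$ according to the irreducible representations $\rho$ of $\Sigma_n$. Then $\tau(\AC_n,\sigma)=\sum_\rho\mathrm{trace}(\sigma|\rho)\,td_*(\EC^\rho)$. A nontrivial irreducible character has average zero, so
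$$td_*(\AC_n^{\Sigma_n})=\frac1{n!}\sum_{\sigma\in\Sigma_n}\tau(\AC_n,\sigma).$$
Suppose $\sigma$ has $k_r$ cycles of length $r$. Then $(\AC_n,\sigma)$ is the direct image, under $\prod_r(V^{(r)})^{k_r}\to V^{(n)}$, of the external product of pairs $(\AC_r,\sigma_r)$, one for each cycle. Hence $\tau(\AC_n,\sigma)$ is the Pontrjagin product $\prod_rP_r^{k_r}$. There are $n!/\prod_rk_r!\,r^{k_r}$ such $\sigma$, so
\[
Z(\OO_V)=\sum_{k_1,k_2,\dots}\ \prod_r\frac1{k_r!}\Big(P_r\cdot\frac{t^r}r\Big)^{k_r}=\exp\Big(\sum_{r\ge1}P_r\cdot\frac{t^r}r\Big).\qedhere
\]
\end{proof}

The remaining step is the following lemma, whose proof occupies \S\ref{s3}.

\begin{lemma}[Class of a cycle]\label{key}
If $V$ is a Galois cover, then $P_n=d^n_*\Psi_n\,td_*(\OO_V)$ for all $n\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{todd}]
By (\ref{terms}) we may assume that $\FC$ is a coherent sheaf. It extends to a coherent sheaf on a projective closure of $X$, so by Lemma \ref{fun} we may assume that $X$ is projective. By Lemma \ref{add}, $E$ defines a linear map on $K_0(\co(X))\otimes\Q$. Lemmas \ref{cyc} and \ref{key} give $E(\OO_V)=0$ for every Galois cover $V$. By Lemma \ref{fun}, $E$ then vanishes on the generators of Lemma \ref{gen}.
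\end{proof}

\section{The class of a cycle}\label{s3}

We now prove Lemma \ref{key}. Fix $n\ge1$ and a Galois cover $q:V\to V/G=\PP^k$, and write $\AC$, $\sigma$, $\pi$, $d$ for $\AC_n$, $\sigma_n$, $\pi_n$, $d^n$. In this section (co)homology has complex coefficients. All spaces are compact, so Borel--Moore homology is ordinary homology.

Since $q$ is finite, we can choose $c>0$ such that $L:=q^*\OO(c)$ is very ample. Any $n$ points of $V$ lie in an open set $U$ on which $L$ has a nowhere vanishing section $u$. The sections $u^{\boxtimes n}$ trivialize $L^{\boxtimes n}$ on the sets $U^n$, and the transition functions between them are symmetric. So there is a line bundle $L_n$ on $V^{(n)}$ with a $\Sigma_n$-equivariant isomorphism $\pi^*L_n\simeq L^{\boxtimes n}$. Put $h:=c_1(L)$ and $\eta:=c_1(L_n)$. Then
\begin{equation}\label{desc}
d^*\eta=nh\qquad\text{and}\qquad\pi_*\big((L^m)^{\boxtimes n}\big)=\AC\otimes L_n^m\quad(m\in\Z),
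\end{equation}
and the cyclic permutation acts on the last sheaf by $\sigma\otimes1$.

\subsection{Support on the diagonal}

\begin{lemma}\label{supp}
$P_n=d_*(a)$ for some $G$-invariant class $a\in H_{ev}(V)$.
\end{lemma}

\begin{proof}
The permutation $\sigma$ acts by pull-back on $W:=H^0(V^n,L^{\boxtimes n})$. Choose a basis $s_1,\dots,s_N$ of $(1-\sigma)W$ consisting of eigenvectors. Their eigenvalues $\zeta_1,\dots,\zeta_N$ are all different from $1$.

The $s_j$ have no common zero outside the diagonal $\{(x,\dots,x)\}$. Indeed, a point $z$ outside it satisfies $\sigma z\ne z$. As $L^{\boxtimes n}$ is very ample, some $s\in W$ vanishes at $\sigma z$ but not at $z$, and then $(1-\sigma)s$ does not vanish at $z$.

Hence the Koszul complex $\bigotimes_j\big(\OO_{V^n}\xrightarrow{s_j}L^{\boxtimes n}\big)$ is exact off the diagonal, and its direct image $\KC$ on $V^{(n)}$ is exact off $d(V)$. By (\ref{desc}),
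$$\KC^i=\bigoplus_{J\subset\{1,\dots,N\},\ |J|=i}\AC\otimes L_n^i,$$
and the differential maps the summand $J$ to the summand $J\sqcup\{j\}$ by $\pm s_j$. Let $g$ act on the summand $J$ by $\big(\prod_{j\in J}\zeta_j^{-1}\big)\,\sigma\otimes1$. Since $\sigma s_j=\zeta_js_j$, this action commutes with the differential. By (\ref{twist}) and additivity,
\begin{equation}\label{kos}
\prod_{j=1}^N\big(1-\zeta_j^{-1}e^{\eta}\big)\cap P_n=\sum_i(-1)^i\tau(\KC^i,g)=\sum_i(-1)^i\tau\big(\HC^i(\KC),g\big).
\end{equation}

A coherent sheaf supported on $d(V)$ has a finite filtration whose quotients are $\OO_{d(V)}$-modules, and $d:V\to d(V)$ is a homeomorphism. So the right-hand side of (\ref{kos}) lies in the image of $d_*$. By the projection formula, this image is an $H^{ev}(V^{(n)})$-submodule. Each factor $1-\zeta_j^{-1}e^\eta$ is invertible, because $\zeta_j\neq1$ and $\eta$ is nilpotent. Thus $P_n=d_*(a)$ for some $a$.

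Finally, the diagonal action of $G$ on $V^n$ commutes with $\Sigma_n$. It induces an action on $V^{(n)}$ which preserves the pair $(\AC,\sigma)$ up to isomorphism, and hence fixes $P_n$. As $d$ is $G$-equivariant, we may replace $a$ by its average over $G$.
\end{proof}

\subsection{Comparison of Hilbert polynomials}

\begin{proof}[Proof of Lemma \ref{key}]
Let $a$ be as in Lemma \ref{supp}. For $m\gg0$ the bundle $L^m$ has no higher cohomology. By (\ref{desc}) and the K\"unneth formula, the cohomology of $\AC\otimes L_n^m$ is then $H^0(V,L^m)^{\otimes n}$ in degree zero, with $\sigma$ permuting the factors cyclically. If $(v_i)$ is a basis of $H^0(V,L^m)$, then $\sigma$ permutes the tensors $v_{i_1}\otimes\dots\otimes v_{i_n}$ and fixes exactly those with $i_1=\dots=i_n$. Its trace is therefore $\dim H^0(V,L^m)=\chi(V,L^m)$. By (\ref{twist}) and (\ref{degree}),
$$\int_Ve^{nmh}\cap a=\int_{V^{(n)}}e^{m\eta}\cap P_n=\chi(V,L^m).$$
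On the other hand, by the definition of $\Psi_n$,
$$\int_Ve^{nmh}\cap\Psi_n\,td_*(\OO_V)=\int_Ve^{mh}\cap td_*(\OO_V)=\chi(V,L^m).$$
Put $b:=a-\Psi_n\,td_*(\OO_V)$. The polynomial $m\mapsto\int_Ve^{nmh}\cap b$ vanishes for all large $m$, so $\langle h^j,b\rangle=0$ for all $j\geq 0$.

For a finite group action one has $H^*(V)^G=q^*H^*(V/G)$, see \cite[Ch.~III]{Br}. Since $V/G=\PP^k$, this space is spanned by the powers of $h$. The class $b$ is $G$-invariant, because $a$ and $td_*(\OO_V)$ are. So for every $w\in H^*(V)$,
$$\langle w,b\rangle=\Big\langle\frac1{|G|}\sum_{\gamma\in G}\gamma^*w,\ b\Big\rangle=0.$$
Hence $b=0$, and $P_n=d_*(a)=d_*\Psi_n\,td_*(\OO_V)$.
\end{proof}

\section{Generating series for Hirzebruch classes}\label{s4}

It remains to pass from mixed Hodge modules to graded complexes. We first recall the foundational facts behind the definitions of $T_{(-y)*}$ and $\MC^{(n)}$. Choose a closed embedding of $X$ in a smooth variety $M$, with tangent sheaf $\Theta_M$.

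\begin{enumerate}
\item[(a)] A bounded complex $\MC$ of mixed Hodge modules on $X$ has an underlying complex $(\NC,F)$ of filtered right $\DC_M$-modules. Each $\gr^F_p\NC$ is a complex of coherent $\OO_X$-modules, and is zero for $p\ll0$ \cite[Lem.~3.2.6]{Sa1}. By definition,
$$\gr^FDR(\MC)=\gr^F\NC\otimes_{\OO_M}\textstyle\bigwedge^\bullet\Theta_M,$$
where $\Theta_M$ has cohomological degree $-1$ and $F$-degree $1$. The differential combines that of $\NC$ with the Koszul differential for the action of $\Theta_M$ on $\gr^F\NC$.
\item[(b)] This defines $\Q$-linear functors $\gr^F_pDR:D^b\mh(X)\to D^b_{\rm coh}(X)$ which do not depend on $M$. They commute with proper direct images, through canonical isomorphisms compatible with composition; see \cite[\S2.3]{Sa1}, \cite{Sa2} and \cite[\S5.1]{Sch}.
\item[(c)] The filtered complex on $M^n$ underlying $\MC^{\boxtimes n}$ is $\NC^{\boxtimes n}$ with the product filtration. The group $\Sigma_n$ acts on it by permuting the factors with Koszul signs \cite[1.3, 1.7 and Thm.~1.9]{MSS}.
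\end{enumerate}

Regard $\GC(\MC):=\bigoplus_{i,p}\GC^{i,p}(\MC)$ as a graded complex with zero differential. Then (\ref{defT}) reads $T_{(-y)*}(\MC)=td_*(\GC(\MC))$.

\begin{lemma}\label{dr}
$\GC(\MC^{(n)})\simeq\GC(\MC)^{(n)}$.
\end{lemma}

\begin{proof}
Consider the map $\big(\gr^FDR(\MC)\big)^{\boxtimes n}\to\gr^FDR(\MC^{\boxtimes n})$ given by
$$(m_1\otimes\xi_1)\boxtimes\dots\boxtimes(m_n\otimes\xi_n)\longmapsto(-1)^\nu\,(m_1\boxtimes\dots\boxtimes m_n)\otimes(pr_1^*\xi_1\wedge\dots\wedge pr_n^*\xi_n),$$
where $\nu=\sum_{i>j}\deg m_i\cdot\deg\xi_j$, in cohomological degrees. It is bijective, because $\gr^F(\NC^{\boxtimes n})=(\gr^F\NC)^{\boxtimes n}$ and $\Theta_{M^n}=\bigoplus_ipr_i^*\Theta_M$. It merely reorders the factors according to the Koszul sign rule, which the wedge product also obeys since $\Theta_M$ has odd degree. On both sides the differential is the sum of the contributions of the $n$ factors, signed by this rule. By (c), the group $\Sigma_n$ also acts on both sides by this rule. So the map is a $\Sigma_n$-equivariant isomorphism of complexes (the signs are written out in \cite[1.4 and Prop.~1.5]{MSS}).

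Passing to cohomology and using the exactness of $\boxtimes$, we obtain an equivariant isomorphism $\GC(\MC^{\boxtimes n})\simeq\GC(\MC)^{\boxtimes n}$. The map $\pi_n$ is finite and satisfies $\pi_n\circ\sigma=\pi_n$ for all $\sigma\in\Sigma_n$. So (b) gives an equivariant isomorphism
$$\GC(\pi_{n*}\MC^{\boxtimes n})\simeq\pi_{n*}\big(\GC(\MC)^{\boxtimes n}\big).$$
Since $\GC$ is $\Q$-linear, it commutes with taking the image of the projector $\frac1{n!}\sum_\sigma\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{dr}, $T_{(-y)*}(\MC^{(n)})=td_*\big(\GC(\MC)^{(n)}\big)$. Thus (\ref{eqmain}) is formula (\ref{eqtodd}) for $\FC=\GC(\MC)$.
\end{proof}

\section{Comparison with earlier proofs}\label{s5}

\subsection{Sources of the argument}

Two steps are shared with the proof in \cite{CMSSY}. Lemma \ref{cyc} is the averaging over cycle types which goes back to \cite{Za} and \cite{M}. We apply it only to a structure sheaf and only on the quotient, where it is character theory. The isomorphism of complexes in the proof of Lemma \ref{dr} is that of \cite[Lem.~4.2]{CMSSY}, which is based on \cite{MSS}.

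Lemma \ref{add} is the usual addition formula for symmetric powers, as in \cite{A,MS1}. A reduction to generators occurs in \cite[Sect.~2]{CMSSY}, where the motivic case is reduced by resolution of singularities to Moonen's theorem. It also occurs in \cite{Al}, where the generators are $\mathrm{spin}^c$ manifolds and the Atiyah--Singer theorem is applied to them. Our generators, together with the use of $G$-invariance, come from the uniqueness proof for $td_*$ in \cite[Ch.~III]{BFM}.

The Koszul argument of Lemma \ref{supp} is the classical reason why equivariant $K$-theory concentrates on fixed points; compare the surjectivity half of Quart's localization theorem \cite{Q}. The trace of a cyclic permutation on a tensor power underlies Atiyah's description of the Adams operations \cite{A} and Nori's proof of the Hirzebruch--Riemann--Roch theorem \cite{N}. To our knowledge, the determination of $P_n$ from the Hilbert polynomial of a Galois cover is new.

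\subsection{What is no longer needed}

The proof in \cite{CMSSY} works with a canonical class on each fixed point set. These classes are supplied by the Lefschetz--Riemann--Roch transformation \cite{BFQ,M} and by the Atiyah--Singer classes of equivariant mixed Hodge modules \cite{CMSS}, with their averaging and product theorems. The class of a cycle is then evaluated by extending Moonen's calculation \cite[Satz~2.4]{M}. That calculation involves a smooth ambient space, equivariant locally free resolutions, a localized Chern character and the normal bundle of the diagonal. A further argument \cite[Prop.~4.3]{CMSSY} disposes of the mixed terms of the Hodge grading.

None of this is used above. We need only that $P_n$ comes from {\it some} class on the diagonal, since on a Galois cover the Hilbert polynomial then determines it. The mixed terms never arise, because Lemma \ref{add} removes both gradings before any trace is taken.

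\end{document}
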